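\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\smallbox}{{\vrule height3pt width3pt depth0pt}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ndeg}{ndeg}

\begin{document}

\title{A Short Solution to Dixmier's Problem 5\\ for the Weyl Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bavula \cite{Bav5} answered the fifth of Dixmier's problems on the first Weyl algebra in the negative, by computing the centralizer and the ideals $I_k$ of the element $u=\alpha(YX)X$. We give a short, self-contained proof of his theorem. The centralizer and the ideals are both read off from one identity, which expresses the nilpotent degree of an element as the degree of a polynomial. The same identity shows that the answer is negative for every homogeneous element of weakly nilpotent type.
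\end{abstract}

\section{Introduction}

Throughout, the ground field $K$ has characteristic zero,
$A_1=K\langle X,Y\mid YX-XY=1\rangle$ is the {\em first Weyl algebra}, and $H=YX$. Centralizers of non-scalar elements of $A_1$ were shown to be commutative by Amitsur, \cite{Ami}. They were studied in detail by Dixmier, \cite{Dix}, whose paper closes with a list of six problems. For Problems 3 and 6, see Joseph, \cite{Jos}, and Bavula, \cite{Bav6}. Our subject is Problem 5.

Given $u\in A_1\setminus K$, let $\delta=\ad u$ be the derivation $a\mapsto ua-au$. Its kernel $C(u)$ is the {\em centralizer} of $u$. Put $N(u,k)=\ker\delta^{k+1}$ and $N(u)=\bigcup_{k\geq 0}N(u,k)$. One says that $u$ is of {\em nilpotent type} if $N(u)\neq C(u)$, and of {\em weakly nilpotent type} if, moreover, $N(u)\neq A_1$. The map $\delta$ commutes with left and right multiplication by elements of $C(u)$, so
$$I_k:=\delta^kN(u,k)=C(u)\cap\delta^k(A_1)$$
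is an ideal of $C(u)$.

\medskip
{\bf Dixmier's Problem 5, \cite{Dix}}: {\em For $u$ of nilpotent type, must the equality $I_{k+1}=I_1I_k$ hold for all large $k$?}
\medskip

The problem was settled by the following result, in which $[x]$ stands for the integer part of $x$.

\begin{theorem}\label{main}
{\sc (Bavula, \cite{Bav5})} Suppose that $u=\alpha(H)X$, where $\alpha\in K[H]$ has degree $d\geq 1$. Then $C(u)$ is the polynomial ring $K[u]$, and
$$I_k=u^{k-[\frac{k}{d+1}]}K[u],\qquad k\geq 1.$$
Consequently, $I_1=uK[u]$ and, for every $i\geq 1$,
$$I_{i(d+1)-1}=I_{i(d+1)}=u^{id}K[u]\neq I_1I_{i(d+1)-1}.$$
Thus the answer to Problem 5 is negative.
\end{theorem}

The only earlier proof known to us is the original one. It passes to the localization $B=K(H)[X,X^{-1};\sigma]$ of $A_1$, where $\sigma(H)=H-1$. The centralizer of a homogeneous element of $B$ is found from a functional equation in $K(H)$, and its algebra $N(u,B)$ is found by means of Jordan modules. Both algebras are then intersected with $A_1$, and the powers of $\delta$ are evaluated on a basis of $N(u)$. This also yields structural results on $N(u)$, which we do not reprove.

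For Theorem \ref{main} none of these steps is needed. Instead, we multiply a homogeneous element $a$ by an element $b\in C(u)$ of the opposite degree. The product is a polynomial in $H$, and its degree is the number of times $\delta$ can be applied to $a$ without giving zero (Lemma \ref{key}). Fixing $a$ and varying $b$ gives the centralizer (Section 2). Fixing $b$ and varying $a$ gives the ideals $I_k$ (Section 3). All we assume about $A_1$ is that it is a domain with basis $\{X^pY^q\}_{p,q\geq 0}$. Section 4, which is not used in the proof of Theorem \ref{main}, extends the negative answer to other homogeneous elements.

Several ingredients come from earlier work. The use of the grading and of the action of $\delta$ on $K[H]$ by finite differences is taken from \cite{Bav5}. Formula (\ref{ndegY}) below is in Lemma 4.1 of that paper, where it is obtained by inverting $u$. Lemma \ref{key} is a variant of the additivity of the nilpotent degree on $N(u)$ (\cite{Dix}, Proposition 10.2). That the graded components of $C(u)$ have dimension at most one was proved from the functional equation in \cite{Bav5} and again by Guccione, Guccione and Valqui (\cite{GGV}, Theorem 2.2). We deduce it from Lemma \ref{key} by cancelling a leading coefficient, a classical device in the study of centralizers, \cite{Ami}. None of these results is assumed below.

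\section{Nilpotent Degree and Centralizer of the Element $\alpha(H)X$}

Let $W_i$ be the span of the monomials $X^pY^q$ with $p-q=i$. The defining relation is homogeneous, so $A_1=\bigoplus_{i\in\mathbb{Z}}W_i$ is a graded algebra. The same relation gives
\begin{equation}\label{shift}
Xf(H)=f(H-1)X,\qquad Yf(H)=f(H+1)Y\qquad (f\in K[H]),
\end{equation}
and hence $X^pY^p=(H-1)\cdots(H-p)$. Therefore $W_0$ is the polynomial ring $K[H]$, and $W_{-j}=K[H]Y^j$ for $j\geq 0$.

In this section and the next, $u$ is as in Theorem \ref{main}. Since $\delta(W_i)\subseteq W_{i+1}$, the ideals $I_k$ are graded, and so is the centralizer: $C(u)=\bigoplus_i C_i$, where $C_i=C(u)\cap W_i$.

\medskip
{\sc Definition}. The {\em nilpotent degree} of a nonzero element $a\in A_1$ is
$$\ndeg a=\sup\{k\geq 0\mid \delta^k(a)\neq 0\}.$$

\begin{lemma}\label{key}
Let $j\geq 0$, $0\neq a\in W_{-j}$ and $0\neq b\in C_j$, so that $ab\in K[H]$. Then
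$$\ndeg a=\deg_H(ab).$$
\end{lemma}

{\it Proof}. For $f\in K[H]$, put $\Delta f=f(H-1)-f(H)$. By (\ref{shift}), $\delta(f)=(\Delta f)u$. Since $\delta(b)=\delta(u)=0$, we get
$$\delta^k(a)\,b=\delta^k(ab)=\Delta^k(ab)\,u^k,\qquad k\geq 0.$$
In characteristic zero, $\Delta$ kills the constants and lowers the degree of every other polynomial by exactly one. As $A_1$ is a domain, $\delta^k(a)\neq 0$ if and only if $k\leq\deg_H(ab)$. \smallbox

\medskip
The polynomial $Yu=\alpha(H+1)H$ has degree $d+1$. By (\ref{shift}), $Y^ju^j$ is a product of $j$ shifts of it, and so has degree $j(d+1)$. Taking $b=u^j$ in Lemma \ref{key}, we obtain
\begin{equation}\label{ndegY}
\ndeg(gY^j)=\deg_H g+j(d+1)\qquad(0\neq g\in K[H],\ j\geq 0).
\end{equation}
In particular, $\ndeg H=1$, so $u$ is of nilpotent type.

\begin{proposition}\label{cent}
{\sc (Centralizer of the Element $\alpha(H)X$)} $C(u)=K[u]$.
\end{proposition}

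{\it Proof}. For $j>0$, no element of $W_{-j}$ has nilpotent degree $0$, by (\ref{ndegY}). Hence $C_{-j}=0$. Now let $j\geq 0$. By Lemma \ref{key}, all nonzero polynomials in the vector space $Y^jC_j$ have the same degree, namely $\ndeg Y^j$. Any two of them are therefore proportional, since otherwise cancelling their leading terms would give a nonzero polynomial of smaller degree in this space. As $A_1$ is a domain, $\dim C_j\leq 1$, and so $C_j=Ku^j$. \smallbox

\section{The Ideals $I_k$ and Dixmier's Problem 5}

{\it Proof of Theorem \ref{main}}. By Proposition \ref{cent}, $I_k$ is a graded ideal of the polynomial ring $K[u]$. So it suffices to find the least power of $u$ that it contains. For $0\leq j\leq k$,
\begin{align*}
u^{k-j}\in I_k
&\iff \delta^k(a)\ \text{is a nonzero element of}\ C_{k-j}=Ku^{k-j}\ \text{for some}\ a\in W_{-j}\\
&\iff \ndeg a=k\ \text{for some nonzero}\ a\in W_{-j}\\
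&\iff j(d+1)\leq k,
\end{align*}
where the last step is (\ref{ndegY}). The largest such $j$ is $[\frac{k}{d+1}]$, and the formula for $I_k$ follows.

The exponent $k-[\frac{k}{d+1}]$ equals $1$ for $k=1$, because $d\geq 1$. It equals $id$ both for $k=i(d+1)-1$ and for $k=i(d+1)$. Hence
$$I_1I_{i(d+1)-1}=u^{id+1}K[u]\neq u^{id}K[u]=I_{i(d+1)}.\quad\smallbox$$

\section{Dixmier's Problem 5 for Other Homogeneous Elements}

The elements in the next theorem are precisely the homogeneous elements of weakly nilpotent type (\cite{Bav5}, Theorem 5.2). The proof does not use this fact, nor any description of their centralizers.

\begin{theorem}\label{hom}
Let $u=\alpha(H)X^n$ or $u=\alpha(H)Y^n$, where $n\geq 1$ and $\alpha\in K[H]$ has degree $d\geq 1$. Then $I_{k+1}\neq I_1I_k$ for infinitely many $k$.
\end{theorem}

{\it Proof}. The automorphism $X\mapsto Y$, $Y\mapsto -X$ sends $H$ to $1-H$, so we may assume that $u=\alpha(H)X^n$. Now $\delta(W_i)\subseteq W_{i+n}$, and Lemma \ref{key} holds with the same proof, for $\Delta f=f(H-n)-f(H)$. The polynomial $Y^nu=\alpha(H+n)H(H+1)\cdots(H+n-1)$ has degree $e:=n+d$. Taking $b=u^j$ gives, as before,
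\begin{equation}\label{ndegYn}
\ndeg(gY^{nj})=\deg_H g+je\qquad(0\neq g\in K[H],\ j\geq 0).
\end{equation}

The ideal $I_k$ is spanned by the elements $\delta^k(a)\in W_{nk-j}$, where $j\in\mathbb{Z}$, $a\in W_{-j}$ and $\ndeg a=k$. It is nonzero, since $\ndeg H^k=k$. For each such $a$ we have $j\leq nk/e$. This is clear if $j<0$. If $j\geq 0$, then (\ref{ndegYn}) and the Leibniz rule give $je\leq\ndeg(a^n)\leq nk$. When $e$ divides $k$, the bound is attained by $a=Y^{nk/e}$. So there is a least integer $m_k$ with $I_k\cap W_{m_k}\neq 0$, and
$$m_k=nk-nk/e\qquad\text{whenever $e$ divides $k$}.$$

Suppose that $I_{k+1}=I_1I_k$ for all large $k$. As $A_1$ is a graded domain, $m_{k+1}=m_1+m_k$ for these $k$. For a large multiple $k$ of $e$, it follows that
$$em_1=m_{k+e}-m_k=ne-n.$$
Thus $e$ divides $n$, which is impossible since $0<n<e$. \smallbox

\end{document}
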